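\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{AN OPERATOR FORM OF LIEB'S THEOREM \\ AND ITS APPLICATION TO A SUM OF RANDOM MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when there are unitaries $U(A)$ such that the matrix-valued map $A\mapsto U(A)\exp(H+\ln A)U(A)^*$ is concave in the Loewner order. On every line in the cone of $n\times n$ positive definite matrices such unitaries exist, and they come from a matrix-valued complete Bernstein function. On the whole cone they exist if and only if $n\leq 2$ or $H$ is a multiple of the identity. In all other cases they fail to exist already on a plane. We also bound $\exp(H+\ln A)$, eigenvalue by eigenvalue, by a completely positive linear map that touches it at a prescribed point. As an application, we dominate the spectrum of the exponential of a sum of independent random matrices by that of an explicit matrix martingale.
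\end{abstract}

\begin{keyword}
Lieb's theorem, operator concavity, unitary orbits, complete Bernstein functions, random matrices.
\MSC[2020] 15A42, 15A16, 47A56, 47A63.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Concavity properties of matrix functions underlie many basic inequalities in quantum information and in probability. A central example concerns the map
\begin{equation}
F_H(A)=\exp(H+\ln A),
\end{equation}
where $H$ is a fixed $n\times n$ Hermitian matrix and $A$ is positive definite. Lieb \cite{Lieb} proved that $A\mapsto\trace[F_H(A)]$ is concave. This theorem led to the strong subadditivity of quantum entropy \cite{LiebRuskai} and to Tropp's bounds for sums of random matrices \cite{Tropp}.

Later work has extracted more and more of the spectrum of $F_H$ from this concavity. Huang \cite{Huang18} showed that $(\trace_k[F_H(A)])^{1/k}$ is concave, where $\trace_k$ is the $k$th elementary symmetric polynomial of the eigenvalues. In \cite{Huang19a,Huang19b} he replaced $\trace_k^{1/k}$ by more general functions, and finally by any unitarily invariant, monotone and concave function. Related results for power functions and anti-norms are due to Hiai \cite{Hiai}. The strongest result we know of is that of Zhou \cite{Zhou}, who used Horn's inequalities to prove unitary-orbit inequalities for a family of power functions. This family contains $(e^{pH/2}A^pe^{pH/2})^{1/p}$. Letting $p\to0$, one finds for each convex combination $\sum_ip_iA_i$ some unitaries $U_i$ with
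\begin{equation}\label{eqt:orbit}
F_H\Big(\sum_ip_iA_i\Big)\succeq\sum_ip_i\,U_iF_H(A_i)U_i^*.
\end{equation}

The unitaries in \eqref{eqt:orbit} depend on the weights and on all the points, so \eqref{eqt:orbit} does not say that any one matrix function is concave. The natural question is whether they can be chosen consistently. Is there a unitary $U(A)$, depending only on $A$ (and $H$), such that
\begin{equation}\label{eqt:lift}
A\longmapsto U(A)F_H(A)U(A)^*
\end{equation}
is concave in the Loewner order? All the statements above about $F_H$ would follow at once. Our main task is to answer this question. The answer is yes on every line, where we obtain the signs of the derivatives of all orders. It is yes on the whole cone when $n=2$. For $n\geq3$ and every non-scalar $H$, it is no on some plane. Since \eqref{eqt:orbit} holds on that plane as well, a consistent choice is not a formal consequence of the orbit inequalities.

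Our positive results start from Epstein's observation \cite{Epstein} that the eigenvalues of $F_H(A+zB)$ lie in the upper half-plane when $z$ does. Epstein, and later Hiai \cite{Hiai}, took a trace at this point. We instead change the matrix by a holomorphic similarity, so that its whole numerical range lies in the half-plane. The idea of turning a spectral bound into a norm bound by an analytic similarity comes from the spectral lifting theory of Bercovici, Foias and Tannenbaum \cite{BFT}. The outcome is akin to the determinantal representations of curves in \cite{AM,HV}.

\subsection*{Outline}
Section~\ref{sec:main} fixes the notations and states the results. Section~\ref{sec:prep} collects the tools from complex analysis and perturbation theory. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:app} contains the application to random matrices.

\section{Notations and main results}\label{sec:main}

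\subsection{General conventions}
The symbols $\HH_n$, $\HH_n^+$ and $\HH_n^{++}$ stand for the $n\times n$ Hermitian, positive semi-definite and positive definite matrices, and $\preceq$ for the Loewner order. The eigenvalues of $X\in\HH_n$ are $\lambda_1(X)\geq\dots\geq\lambda_n(X)$. We put $\langle u,v\rangle=u^*v$, and $\|\cdot\|$ is the Euclidean or the operator norm. For a square matrix $M$ let $\re M=(M+M^*)/2$ and $\im M=(M-M^*)/(2i)$. We write $\C_+$ for the open upper half-plane and $\Omega=\C\setminus(-\infty,0]$. Logarithms and powers are principal.

Let $\mathcal{C}\subset\HH_n^{++}$ be convex. A \emph{concave lift} of $F_H$ on $\mathcal{C}$ is a map $\Phi:\mathcal{C}\to\HH_n$ such that $\Phi(A)$ is unitarily equivalent to $F_H(A)$ for every $A\in\mathcal{C}$, and
\[
\Phi((1-\tau)A+\tau B)\succeq(1-\tau)\Phi(A)+\tau\Phi(B),\qquad A,B\in\mathcal{C},\ \tau\in[0,1].
\]
No regularity is assumed. In other words, $\Phi$ is a concave map of the form \eqref{eqt:lift}.

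\subsection{Main results}

\begin{thm}[Operator form of Lieb's theorem]\label{thm:line}
Let $H\in\HH_n$, and let $A,B\in\HH_n^+$ with $A+B\in\HH_n^{++}$. There exist a real-analytic family of unitaries $U(t)$, matrices $C_0,C_1\in\HH_n^+$, and an $\HH_n^+$-valued measure $\mu$ on $(0,\infty)$ with $\int(1+s)^{-1}\,d\trace[\mu](s)<\infty$, such that
\begin{equation}\label{eqt:line}
U(t)\exp\big(H+\ln(A+tB)\big)U(t)^*=C_0+tC_1+\int_{(0,\infty)}\frac{t}{t+s}\,d\mu(s),\qquad t>0.
\end{equation}
In particular, $F_H$ has a concave lift on the intersection of $\HH_n^{++}$ with any affine line.
\end{thm}

This theorem contains the earlier ones and adds to them.
\begin{itemize}
\item If $\phi$ is unitarily invariant, monotone and concave, then $\phi\circ F_H=\phi\circ\Phi$ is concave on every line. This gives the concavity of $\phi\circ F_H$ from \cite{Huang19b}, and for $\phi=\trace_k^{1/k}$ the main theorem of \cite{Huang18}.
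\item Inequality \eqref{eqt:orbit} follows for two points, and then for any number by induction. On a line, one family of unitaries now serves for all points and all weights.
\item If $\Phi(t)$ denotes the left side of \eqref{eqt:line}, then $(-1)^{m-1}\Phi^{(m)}(t)\succeq0$ for every $m\geq1$. Concavity is the case $m=2$.
\end{itemize}

Our second theorem shows exactly how far one can go beyond lines. For a $2\times2$ matrix $G$, let $\zeta(G)$ be half the difference of its eigenvalues. It is defined up to sign, which does not matter for the even function
\[
g(\zeta)=\frac1{\zeta^2}-\frac1{\sinh^2\zeta},\qquad g(0)=\frac13 .
\]

\begin{thm}\label{thm:global}
The map $F_H$ has a concave lift on $\HH_n^{++}$ if and only if $n\leq2$ or $H$ is a multiple of the identity. More precisely:
\begin{itemize}
\item[(i)] If $n=2$, then the map \eqref{eqt:lift} is concave on $\HH_2^{++}$ for
\begin{equation}\label{eqt:U}
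U(A)=\exp\Big(\frac{c(A)}4\,[H,\ln A]\Big),\qquad c(A)=\int_0^1g\big(\zeta(H+s\ln A)\big)\,ds .
\end{equation}
\item[(ii)] If $n\geq3$ and $H$ is not a multiple of the identity, then there are $A_0\in\HH_n^{++}$ and $P_1,P_2\in\HH_n^+$ such that $F_H$ has no concave lift on the quadrant $\{A_0+sP_1+tP_2:s,t\geq0\}$.
\end{itemize}
\end{thm}

One feature of concave maps survives on the whole cone for all $n$: there is a supporting linear map at every point. Let $\beta_0(t)=\frac{\pi}{2}(\cosh\pi t+1)^{-1}$, a probability density on $\R$.

\begin{thm}\label{thm:support}
Let $H\in\HH_n$, $A_0\in\HH_n^{++}$ and $B=F_H(A_0)$. The completely positive linear map
\[
\mathcal{R}(A)=\int_\R B^{\frac{1-it}2}A_0^{-\frac{1-it}2}\,A\,A_0^{-\frac{1+it}2}B^{\frac{1+it}2}\,\beta_0(t)\,dt
\]
satisfies $\mathcal{R}(A_0)=F_H(A_0)$ and
\begin{equation}\label{eqt:support}
\lambda_j\big(F_H(A)\big)\leq\lambda_j\big(\mathcal{R}(A)\big)\qquad\text{for all }A\in\HH_n^{++},\ 1\leq j\leq n .
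\end{equation}
\end{thm}

The map $\mathcal{R}$ has the form of the universal recovery map of \cite{JRSWW}. The sum of \eqref{eqt:support} over $j$ is Lieb's three-matrix inequality \cite{Lieb}, in the form given in \cite{SBT}. Taking $A_0=\sum_ip_iA_i$ proves \eqref{eqt:orbit} once more, without Horn's inequalities and with $U_i$ depending only on $A_i$ and $A_0$.

\section{Preparations}\label{sec:prep}

\subsection{Complete Bernstein functions}
We call $\Phi:\Omega\to\C^{n\times n}$ a \emph{complete Bernstein function} if it is holomorphic, $\Phi(t)\in\HH_n^+$ for $t>0$, and $\im\Phi(z)\succeq0$ for $z\in\C_+$. For $n=1$, such a function has a unique representation by the right side of \eqref{eqt:line} \cite[Chapter 6]{SSV}. Applying this to $\langle v,\Phi v\rangle$ and polarizing, we get the same representation for all $n$. It shows that $\Phi$ is concave on $(0,\infty)$, and that
\begin{equation}\label{eqt:perspective}
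(1-\tau)\,\Phi\Big(\frac{\tau}{1-\tau}\Big)=(1-\tau)C_0+\tau C_1+\int_{(0,\infty)}\Big(\frac1{1-\tau}+\frac s\tau\Big)^{-1}d\mu(s)
\end{equation}
is concave in $\tau\in(0,1)$.

\begin{lemma}\label{lem:log}
Let $A,B\in\HH_n^+$ with $A+B\in\HH_n^{++}$. Then $\ln(A+zB)$ is holomorphic on $\Omega$, and
\[
0\preceq\im\ln(A+zB)\preceq(\arg z)I,\qquad z\in\C_+ .
\]
\end{lemma}

\begin{proof}
The numerical range of $A+zB$ lies in $\Omega$, so the logarithm is defined and holomorphic. If $M$ has its spectrum in $\Omega$, the formula $\ln M=\int_0^\infty\big((1+s)^{-1}I-(M+sI)^{-1}\big)ds$ gives
\[
\im\ln M=\int_0^\infty(M+sI)^{-1}(\im M)(M^*+sI)^{-1}ds .
\]
Take $M=A+zB$ for the lower bound. For the upper bound use $\ln(A+zB)=(\ln z)I+\ln(z^{-1}A+B)$ and $\im(z^{-1}A+B)\preceq0$.
\end{proof}

\subsection{Factorization and interpolation}
We use two classical results. The first is stated in \cite{WM,Devinatz} for the disc, and it passes to a Jordan domain by conformal mapping. Boundary values are then taken almost everywhere for harmonic measure.

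\begin{thm}[Wiener--Masani]\label{thm:WM}
Let $D$ be a Jordan domain, and let $W:\partial D\to\HH_n$ be measurable with $aI\preceq W\preceq bI$ for some $0<a\le b$. Then there is a holomorphic $S:D\to\C^{n\times n}$, with $S$ and $S^{-1}$ bounded, whose boundary values satisfy $S^*S=W$.
\end{thm}

\begin{thm}[Hirschman \cite{Hirschman}]\label{thm:Hirschman}
Let $f$ be bounded and continuous on $0\leq\re z\leq1$ and holomorphic inside, with $|f(it)|\leq1$ for $t\in\R$. Then for $0<\theta<1$,
\[
\ln|f(\theta)|\leq\theta\int_\R\beta_\theta(t)\ln|f(1+it)|\,dt,\qquad\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)} .
\]
\end{thm}

\subsection{Perturbation of eigenvalues}
We recall two standard facts about Hermitian matrices (see \cite[Chapter II]{Kato}).
\begin{itemize}
\item[(P1)] Let $\lambda$ be an eigenvalue of $X_0$. The eigenvalues of $X_0+\epsilon X_1+O(\epsilon^2)$ near $\lambda$ are $\lambda+\epsilon\nu+O(\epsilon^2)$, where $\nu$ runs over the eigenvalues of the compression of $X_1$ to $\ker(X_0-\lambda I)$.
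\item[(P2)] Let $X=\left[\begin{smallmatrix}X_1&y\\y^*&a\end{smallmatrix}\right]$ with $a\in\R$, and let the spectrum of $X_1$ lie on one side of $a$, at a distance $d$ that is large compared with $\|y\|$. Then the eigenvalues of $X$ differ from those of $X_1\oplus a$ by $O(\|y\|^2/d)$. The eigenvalue near $a$ has a unit eigenvector $e_n+O(\|y\|/d)$.
\end{itemize}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Concave lifts on lines}
The following lemma says that the obvious necessary condition for having the eigenvalues of a complete Bernstein function is also sufficient.

\begin{lemma}\label{lem:lifting}
Let $F:\Omega\to\C^{n\times n}$ be holomorphic, with $F(t)\in\HH_n^{++}$ for $t>0$. Suppose that for $z\in\C_+$ all eigenvalues of $F(z)$ have nonnegative imaginary part. Then there is a complete Bernstein function $\Phi$ such that $\Phi(z)$ and $F(z)$ have the same characteristic polynomial for all $z\in\Omega$.
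\end{lemma}

\begin{proof}
Fix an integer $r\geq2$ and put
\[
G(z)=F(z)+\frac zrI,\qquad\Omega_r=\Big\{\frac1r<|z|<r,\ |\arg z|<\pi-\frac1r\Big\},\qquad D=\Omega_r\cap\C_+ .
\]
The boundary of $D$ consists of the segment $J=[1/r,r]$ and an arc $\Gamma\subset\C_+$.

We first construct a weight on $\partial D$. The function $\im G$ is smooth on $\Omega$ and vanishes on $(0,\infty)$. Hence $\|\im G(z)\|\leq\kappa\im z$ on $\overline D$, for some $\kappa>0$. For $z\in\Gamma$ let $N=G(z)/\im z$ and $E(s)=e^{isN}$. Since $\frac d{ds}\|E(s)v\|^2=-2\langle E(s)v,(\im N)E(s)v\rangle$, we have
\begin{equation}\label{eqt:E}
e^{-\kappa s}\|v\|\leq\|E(s)v\|\leq e^{\kappa s}\|v\|,\qquad s\geq0 .
\end{equation}
The eigenvalues of $N$ have imaginary part at least $1/r$. So $E(1)$ belongs to the compact set of matrices with norm at most $e^\kappa$ and spectral radius at most $e^{-1/r}$. The resolvents of these matrices are uniformly bounded on the circle of radius $e^{-1/(2r)}$. Cauchy's formula for the powers of $E(1)$, together with \eqref{eqt:E}, gives $\|E(s)\|\leq Ce^{-s/(2r)}$ with $C$ independent of $z\in\Gamma$. Therefore
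\[
W(z)=\int_0^\infty E(s)^*E(s)\,ds
\]
is continuous on $\Gamma$ and satisfies $(2\kappa)^{-1}I\preceq W\preceq rC^2I$. Integrating $(E^*E)'=i(E^*EN-N^*E^*E)$ gives $\im(WN)=I/2$. We set $W=I$ on $J$. Then $\im(WG)\succeq0$ on $\partial D$, with equality on $J$.

Next take $S$ from Theorem~\ref{thm:WM}, and define $\Phi_r=SGS^{-1}$ on $D$. This function is bounded and holomorphic, and its boundary values satisfy
\[
\im\Phi_r=(S^{-1})^*\,\im(WG)\,S^{-1}\succeq0,
\]
with equality on $J$. A bounded harmonic function is the Poisson integral of its boundary values. Thus $\im\Phi_r\succeq0$ in $D$, and $\im\Phi_r$ tends to $0$ at the interior points of $J$. By Schwarz reflection, $\Phi_r$ extends holomorphically to $\Omega_r$ with $\Phi_r(\bar z)=\Phi_r(z)^*$. It has the same characteristic polynomial as $G$ on $D$, and hence on $\Omega_r$. In particular $\Phi_r(t)\in\HH_n^{++}$ for $1/r<t<r$.

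Finally let $r\to\infty$. For a unit vector $v$, the function $\phi=\langle v,\Phi_rv\rangle$ is either a positive constant or has $\im\phi>0$ on $D$. In both cases $\phi(\Omega_r)\subset\Omega$. So $\sqrt\phi$ has positive real part on $\Omega_r$, and $0<\phi(1)\leq\|F(1)\|+1$. Holomorphic functions with positive real part that are bounded at one point form a locally bounded family. By Montel's theorem, a subsequence of $(\Phi_r)$ converges locally uniformly on $\Omega$. Its limit has the required properties.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:line}}]
Let $F(z)=\exp(H+\ln(A+zB))$. By Lemma~\ref{lem:log}, for $z\in\C_+$ the numerical range of $H+\ln(A+zB)$, and so its spectrum, lies in the strip $0\leq\im w\leq\pi$. Hence Lemma~\ref{lem:lifting} applies to $F$ and provides a complete Bernstein function $\Phi$. For $t>0$ the Hermitian matrices $\Phi(t)$ and $F(t)$ have the same eigenvalues. By Rellich's theorem \cite[Section II.6]{Kato}, both families have real-analytic eigenvalues and orthonormal eigenvectors on $(0,\infty)$. By analyticity the two lists of eigenvalues agree up to one fixed permutation. Matching the eigenvectors gives $U(t)$ and proves \eqref{eqt:line}.

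A line that meets $\HH_n^{++}$ does so in a ray $\{A+tB:t>0\}$ or in a segment $\{(1-\tau)A+\tau B:0<\tau<1\}$, with $A,B$ as in the theorem. On the ray, $\Phi$ is a concave lift. On the segment, \eqref{eqt:perspective} is one, because $F_H$ is homogeneous of degree one.
\end{proof}

The same proof gives a representation \eqref{eqt:line} for $\exp\big(H+\sum_jp_j\ln(A_j+tB_j)\big)$, where $p_j\geq0$ and $\sum_jp_j\leq1$, since the exponent again has imaginary part between $0$ and $\pi I$.

\subsection{An obstruction on planes}
The idea is to follow a concave lift along a direction in which its trace is almost affine. This forces the lift to couple one fixed vector to the others in the same way at two different points. The eigenvalues at these points require couplings of different sizes.

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:global}(ii)}]
Choose an orthonormal eigenbasis of $H$ in which the first $n-1$ eigenvalues are not all equal. Adding a multiple of $I$ to $H$ only rescales $F_H$. So we may assume $H=(-K)\oplus0$, where $K\in\HH_{n-1}$ is not a multiple of the identity. Take a unit vector $v\in\C^{n-1}$ that is not an eigenvector of $K$, and define
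\[
\varphi(x)=\frac x{e^x-1},\qquad m=\langle v,Kv\rangle,\qquad\xi=\varphi(K)^{-2}v,\qquad\rho=\|\varphi(K)\xi\| ,
\]
with $\varphi(0)=1$. Then $\rho^2=\langle v,\xi\rangle=\langle v,\varphi(K)^{-2}v\rangle$. The function $\varphi(x)^{-2}=\big(\int_0^1e^{sx}ds\big)^2$ is strictly convex, so $\rho^2>\varphi(m)^{-2}$ by Jensen's inequality. That is,
\begin{equation}\label{eqt:Jensen}
\varphi(m)\rho^2>\rho .
\end{equation}
For small $\epsilon\geq0$ we consider the quadrant of positive definite matrices
\[
A_\epsilon(s,b)=\begin{bmatrix}M_s&\epsilon\xi\\ \epsilon\xi^*&b\end{bmatrix},\qquad M_s=e^K+s(I-vv^*),\qquad s\geq0,\ b\geq1 .
\]
Write $F_\epsilon(s,b)=F_H(A_\epsilon(s,b))$ and $G_s=\ln M_s-K$. Then $F_0(s,b)=e^{G_s}\oplus b$.

\smallskip\noindent\emph{Step 1: the spectrum at two points.}
The divided-difference formula for the derivative of the logarithm gives
\begin{equation}\label{eqt:expand}
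H+\ln A_\epsilon(s,b)=\begin{bmatrix}G_s&0\\0&\ln b\end{bmatrix}+\frac\epsilon b\begin{bmatrix}0&y\\y^*&0\end{bmatrix}+O(\epsilon^2),\qquad y=\varphi\big(\ln(M_s/b)\big)\xi .
\end{equation}
At $(s,b)=(0,1)$ the first term vanishes and $y=\varphi(K)\xi$. Hence
\begin{equation}\label{eqt:point1}
\|F_\epsilon(0,1)-I\|=\epsilon\rho+O(\epsilon^2).
\end{equation}

Now let $s\to\infty$. By (P2), one eigenvalue of $M_s$ tends to $a=\langle v,e^Kv\rangle$, its eigenvector tends to $v$, and the other eigenvalues tend to $+\infty$. Apply (P2) to $G_s$ in an eigenbasis of $M_s$. We find that for large $s$ the smallest eigenvalue $\ln b_s$ of $G_s$ is simple, that $\ln b_s\to\ln a-m$, and that its unit eigenvector $v_s$ tends to $v$. Also $b_s\geq1$, since $G_s\succeq0$ by the operator monotonicity of the logarithm. As $\varphi(+\infty)=0$, we have $\varphi(\ln(M_s/b_s))\to\varphi(m)vv^*$. Therefore
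\[
\gamma_s:=\big|\big\langle v_s,\varphi\big(\ln(M_s/b_s)\big)\xi\big\rangle\big|\longrightarrow\varphi(m)\rho^2 .
\]
By \eqref{eqt:Jensen} we can fix a large $s_*$ such that $\gamma:=\gamma_{s_*}>\rho$. Put $b_*=b_{s_*}$. At $(s_*,b_*)$ the first term in \eqref{eqt:expand} has the double eigenvalue $\ln b_*$, and by (P1) it splits into $\ln b_*\pm\epsilon\gamma/b_*+O(\epsilon^2)$. Thus
\begin{equation}\label{eqt:point2}
\min_j\big|\lambda_j(F_\epsilon(s_*,b_*))-b_*\big|=\epsilon\gamma+O(\epsilon^2).
\end{equation}

\smallskip\noindent\emph{Step 2: the spectrum for large $b$.}
We claim that for fixed $s$ and $\epsilon$, as $b\to\infty$,
\begin{equation}\label{eqt:largeb}
\lambda_1(F_\epsilon(s,b))=b+o(1),\qquad\sum_{j\geq2}\lambda_j(F_\epsilon(s,b))=\trace[e^{G_s}]+o(1).
\end{equation}
By (P2), the largest eigenvalue of $A_\epsilon(s,b)$ is $a_1=b+O(b^{-1})$, with a unit eigenvector $x=e_n+O(b^{-1})$. Identify $x^\perp$ with $e_n^\perp$ by a unitary of the form $I+O(b^{-1})$. The restriction of $A_\epsilon(s,b)$ to $x^\perp$ is then $M_s+O(b^{-1})$. Since $He_n=0$, we have $Hx=O(b^{-1})$ and $\langle x,Hx\rangle=O(b^{-2})$. So, with respect to $x^\perp\oplus\C x$,
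\[
H+\ln A_\epsilon(s,b)=\begin{bmatrix}G_s+O(b^{-1})&O(b^{-1})\\O(b^{-1})&\ln a_1+O(b^{-2})\end{bmatrix}.
\]
Another use of (P2) gives \eqref{eqt:largeb}.

\smallskip\noindent\emph{Step 3: rigidity of a lift.}
Suppose that $\Phi(s,b)$ is a concave lift on the quadrant, for some $\epsilon>0$. We apply elementary facts about concave functions on a half-line to $\langle u,\Phi u\rangle$, for all vectors $u$. Being nonnegative and concave, $\Phi$ is nondecreasing in $s$ and in $b$. The limit $\Pi_s=\lim_{b\to\infty}\Phi(s,b)/b$ exists, and $\Phi(s,b)-b\Pi_s$ is nondecreasing in $b$. By \eqref{eqt:largeb}, $\Pi_s$ is a projection of rank one. Since $\Pi_s\succeq\Pi_0$, we get $\Pi_s=ww^*$ for a unit vector $w$ independent of $s$.

By \eqref{eqt:largeb} the trace of $\Phi(s,b)-bww^*$ tends to $\trace[e^{G_s}]$. So this matrix increases to a limit $\Lambda_s$, and
\begin{equation}\label{eqt:remainder}
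R(s,b):=\Lambda_s+bww^*-\Phi(s,b)\succeq0,\qquad\trace[R(s,b)]=\trace[F_0(s,b)]-\trace[F_\epsilon(s,b)].
\end{equation}
By (P2), $\lambda_1(\Phi(s,b))=b+\langle w,\Lambda_sw\rangle+o(1)$ as $b\to\infty$. Comparing with \eqref{eqt:largeb}, we see that $\langle w,\Lambda_sw\rangle=0$ for all $s$. But $\Lambda_s-\Lambda_0\succeq0$, because $\Phi$ is nondecreasing in $s$. It follows that $\Lambda_sw=\Lambda_0w$, and therefore
\begin{equation}\label{eqt:rigid}
\big(\Phi(s_*,b_*)-b_*I\big)w=\big(\Phi(0,1)-I\big)w+R(0,1)w-R(s_*,b_*)w .
\end{equation}

The function $\trace[F_\epsilon(s,b)]$ is smooth in $\epsilon$. It is also even in $\epsilon$, as one sees by conjugating with $I_{n-1}\oplus(-1)$. By \eqref{eqt:remainder}, $\|R(0,1)\|$ and $\|R(s_*,b_*)\|$ are thus $O(\epsilon^2)$, with constants that do not depend on $\Phi$. The norm of the left side of \eqref{eqt:rigid} is at least the quantity in \eqref{eqt:point2}, and \eqref{eqt:point1} bounds the first term on the right. Hence
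\[
\epsilon\gamma\leq\epsilon\rho+O(\epsilon^2).
\]
Since $\gamma>\rho$, no concave lift exists when $\epsilon>0$ is small enough.
\end{proof}

\subsection{A global lift for $2\times2$ matrices}
The function $g$ is holomorphic for $|\im\zeta|<\pi$, and $|g(\zeta)|\leq C(1+|\zeta|^2)^{-1}$ for $|\im\zeta|\leq\pi/2$. We will need the following scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $y\in\R$. For $|\im Z|\leq\pi/2$ put $\zeta=\sqrt{Z^2+y^2}$ and
\[
\chi(Z)=y\int_0^Zg(\zeta)\,dZ,\qquad f_\pm(Z)=e^{\pm i\chi(Z)}\,(Z\pm iy)\,\frac{\tanh(\zeta/2)}\zeta .
\]
Then $|f_\pm(Z)|\leq1$ whenever $\im Z=\pi/2$.
\end{lemma}

\begin{proof}
The numbers $\pm\zeta$ are the eigenvalues of $\left[\begin{smallmatrix}Z&y\\y&-Z\end{smallmatrix}\right]$, so $|\im\zeta|\leq|\im Z|$. Only even functions of $\zeta$ occur, so $\chi$ and $f_\pm$ are holomorphic near the strip. Since $f_\pm(-\bar Z)=-\overline{f_\pm(Z)}$, it suffices to treat $Z=x+i\pi/2$ with $x>0$. As $x\to\infty$ we have $\im\chi(Z)=y\im\int_x^Zg(\zeta)\,dZ\to0$, and so $|f_\pm(Z)|\to1$. It remains to show that $|f_\pm|$ is nondecreasing in $x$. A direct computation gives
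\[
\frac{f_\pm'(Z)}{f_\pm(Z)}=\frac Z{\zeta\sinh\zeta}\mp\frac{iy}{\sinh^2\zeta}.
\]
With $\omega=Z/\zeta$ and $\eta=1/\sinh\zeta$, we thus have to prove that
\begin{equation}\label{eqt:goal}
\re(\omega\eta)\geq|y|\,|\im\eta^2| .
\end{equation}

Since $\im\zeta^2=\pi x>0$, we may take $\zeta$ in the half-strip $\re\zeta>0$, $0<\im\zeta\leq\pi/2$. There $\eta=\eta_1-i\eta_2$ with $\eta_1,\eta_2\geq0$. Both $Z$ and $\zeta$ lie in the open first quadrant, so $\re\omega>0$. From $\omega^2=1-y^2\zeta^{-2}$ we then get $\omega=\omega_1+i\omega_2$ with $\omega_1,\omega_2\geq0$ and $2\omega_1\omega_2=y^2|\im\zeta^{-2}|$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{eqt:AMGM}
\re(\omega\eta)=\omega_1\eta_1+\omega_2\eta_2\geq\sqrt{2\omega_1\omega_2\cdot2\eta_1\eta_2}=|y|\sqrt{|\im\zeta^{-2}|\,|\im\eta^2|}.
\end{equation}
The function $g$ is real on the sides $\im\zeta=0$ and $\re\zeta=0$ of the half-strip, and it vanishes at infinity. On the side $\im\zeta=\pi/2$, $\sinh^2\zeta$ is real, so $\im g=\im\zeta^{-2}\leq0$. By the maximum principle, $\im g\leq0$ in the whole half-strip. This says that $\im\zeta^{-2}\leq\im\eta^2\leq0$. Hence \eqref{eqt:AMGM} implies \eqref{eqt:goal}.
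\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:global}(i)}]
We may assume $\trace[H]=0$. For $A\in\HH_2^{++}$, the number $c(A)$ is real and $[H,\ln A]$ is skew-Hermitian, so $U(A)$ is unitary. Also $U(tA)=U(A)$ for $t>0$. Fix $A,B\in\HH_2^{++}$. Let $c(z)$ and $U(z)$ be given by \eqref{eqt:U} with $A(z)=A+zB$ in place of $A$, and put
\[
\Phi(z)=U(z)\exp\big(H+\ln A(z)\big)U(z)^{-1}.
\]
By homogeneity and \eqref{eqt:perspective}, it suffices to show that $\Phi$ is a complete Bernstein function.

Let $L$ be the traceless part of $\ln A(z)$. By Lemma~\ref{lem:log} and reflection, $\|\im L\|\leq\pi/2$ on $\Omega$. So $\zeta=\zeta(H+sL)$ satisfies $|\im\zeta|\leq\pi/2$ for $0\leq s\leq1$. As $\zeta^2=\frac12\trace[(H+sL)^2]$, the functions $c$, $U$ and $\Phi$ are holomorphic on $\Omega$. It remains to prove that $\im\Phi\succeq0$ on $\C_+$. Equivalently, we must show that
\[
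T(z)=(\Phi(z)-iI)(\Phi(z)+iI)^{-1}=U(z)\,q\big(H+\ln A(z)\big)\,U(z)^{-1},\qquad q(w)=\frac{e^w-i}{e^w+i},
\]
is a contraction. We do this by the maximum principle.

We first check that $T$ is bounded on $\C_+$. With $\ell=\|\re L\|$ we have
\[
|\zeta|^2\geq\re\zeta^2=\|H+s\re L\|^2-s^2\|\im L\|^2\geq(s\ell-\|H\|)^2-\pi^2/4 .
\]
The decay of $g$ now gives $|c(z)|\leq C'/(1+\ell)$. Since $\|[H,\ln A(z)]\|\leq2\|H\|(\ell+\pi/2)$, both $U$ and $U^{-1}$ are bounded. Next, $0\preceq\im(H+\ln A(z))\preceq\pi I$. In a Schur triangular form of $H+\ln A(z)$, the diagonal entries therefore lie in the strip $0\leq\im w\leq\pi$, and the off-diagonal entry has modulus at most $\pi$. The functions $q$ and $q'$ are bounded on this strip. Hence $q(H+\ln A(z))$ is bounded, and so is $T$.

Now let $z\in\C_+$ tend to a real $x$ with $A(x)$ invertible, which excludes at most two points. Then $\ln A(z)\to\ln|A(x)|+i\pi P_-$, where $P_-$ is the projection onto the negative eigenspace of $A(x)$. So $U$, $\Phi$ and $T$ have limits at $x$. If $A(x)$ is definite, then $L$ is Hermitian, $U$ is unitary and $\Phi$ is Hermitian. Otherwise $\sigma=2P_--I$ is a traceless involution, and the limit of the logarithm is
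\[
(d+i\pi/2)I+\theta\sigma,\qquad d\in\R,\quad\im\theta=\pi/2 .
\]
In a suitable orthonormal basis we have, for some real $x_0$ and $y$,
\[
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad H=\begin{bmatrix}0&x_0+iy\\x_0-iy&0\end{bmatrix},\qquad[H,\theta\sigma]=2iy\theta\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Put $Z=x_0+\theta$ and $G=H+\theta\sigma$. In the notation of Lemma~\ref{lem:scalar}, $y\theta c=\chi(Z)-\chi(x_0)=:\delta$, and so $U=\mathrm{diag}(e^{i\delta/2},e^{-i\delta/2})$. Since $G^2=(Z^2+y^2)I$, we obtain
\[
U\tanh(G/2)\,U^{-1}=\begin{bmatrix}0&e^{-i\chi(x_0)}f_+(Z)\\e^{i\chi(x_0)}f_-(Z)&0\end{bmatrix}.
\]
The number $\chi(x_0)$ is real, so this matrix is a contraction by Lemma~\ref{lem:scalar}. This means that $\re(Ue^GU^{-1})\succeq0$. Therefore $\Phi=ie^d\,Ue^GU^{-1}$ has $\im\Phi\succeq0$.

In both cases $\|T(x)\|\leq1$. Since $T$ is bounded and holomorphic, $\|T\|\leq1$ on $\C_+$.
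\end{proof}

If $n=1$ or $H$ is a multiple of the identity, then $F_H$ is linear. This completes the proof of Theorem~\ref{thm:global}.

\subsection{Supporting linear maps}
Sutter, Berta and Tomamichel \cite{SBT} derived their multivariate Golden--Thompson inequality from Hirschman's theorem, and it was extended to log-majorization in \cite{HKT}. We run their argument on a single vector, which allows us to compare individual eigenvalues.

\begin{lemma}\label{lem:GT}
Let $H_1,\dots,H_m\in\HH_n$ and $M(z)=e^{zH_1/2}\cdots e^{zH_m/2}$. Then for $1\leq j\leq n$,
\[
\lambda_j\big(e^{H_1+\dots+H_m}\big)\leq\lambda_j(Q),\qquad Q=\int_\R M(1+it)^*M(1+it)\,\beta_0(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $v$ be a unit vector. Each $M(it)$ is unitary. So Theorem~\ref{thm:Hirschman} applies to $f(z)=\langle u,M(z)v\rangle$, where $u$ is the unit vector in the direction of $M(\theta)v$. It gives
\[
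\frac1\theta\ln\|M(\theta)v\|^2\leq\int_\R\beta_\theta(t)\ln\|M(1+it)v\|^2\,dt .
\]
The logarithm under the integral is bounded in $t$. Letting $\theta\to0$ and using Jensen's inequality, we get $\langle v,(H_1+\dots+H_m)v\rangle\leq\ln\langle v,Qv\rangle$. The Courant--Fischer theorem then yields $\lambda_j(H_1+\dots+H_m)\leq\ln\lambda_j(Q)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:support}}]
The identity $\mathcal{R}(A_0)=B$ is immediate. Apply Lemma~\ref{lem:GT} with $H_1=\ln A$, $H_2=-\ln A_0$ and $H_3=\ln B$. The sum of these matrices is $H+\ln A$, and $Q=\mathcal{R}(A)$.
\end{proof}

\section{Application to a sum of random matrices}\label{sec:app}

Let $Y=\sum_{i=1}^mX^{(i)}$ be a sum of independent random Hermitian matrices. The master bounds of \cite{Tropp,Huang18} rest on comparing one scalar function of $e^{\theta Y}$ with the same function of a deterministic matrix $B$. The next theorem makes the comparison once, at the level of matrices.

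\begin{thm}\label{thm:martingale}
Let $\theta\in\R$, and suppose that $N_i=\E\exp(\theta X^{(i)})$ is finite for each $i$. Put $B=\exp\big(\sum_{i=1}^m\ln N_i\big)$. There is an $\HH_n^{++}$-valued martingale $Q_0,\dots,Q_m$ for the filtration generated by the $X^{(i)}$, with $Q_0=B$, such that at every sample point
\[
\lambda_j\Big(\exp\Big(\theta\sum_{i\leq r}X^{(i)}+\sum_{i>r}\ln N_i\Big)\Big)\leq\lambda_j(Q_r),\qquad0\leq r\leq m,\ 1\leq j\leq n .
\]
In particular, $\lambda_j(e^{\theta Y})\leq\lambda_j(Q_m)$ for all $j$, and $\E Q_m=B$.
\end{thm}

\begin{proof}
Define
\[
V_i(z)=e^{z\theta X^{(i)}/2}N_i^{-z/2},\qquad M_r(z)=V_r(z)\cdots V_1(z)B^{z/2},
\]
and let $Q_r=\int_\R M_r(1+it)^*M_r(1+it)\beta_0(t)\,dt$. The eigenvalue inequality is Lemma~\ref{lem:GT}. For $\re z=1$ we have $\E[V_r(z)^*V_r(z)]=N_r^{-\bar z/2}N_rN_r^{-z/2}=I$. Since $V_r$ is independent of $X^{(1)},\dots,X^{(r-1)}$, the martingale property follows from Fubini's theorem.
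\end{proof}

For every unitarily invariant, monotone and concave $\phi$, the theorem gives $\E\,\phi(e^{\theta Y})\leq\E\,\phi(Q_m)\leq\phi(B)$. The choices $\phi=\trace_k^{1/k}$ and $\phi=\ln\trace_k$ lead to the master bounds of \cite{Huang18}. The choice $\phi=\sum_{i\geq l}\lambda_i$ and Markov's inequality give, for $\theta>0$ and each individual eigenvalue,
\[
\mathbb{P}\{\lambda_j(Y)\geq t\}\leq\min_{1\leq l\leq j}\ \frac{e^{-\theta t}}{j-l+1}\sum_{i=l}^n\lambda_i(B).
\]
These scalar consequences can also be derived from \cite{Huang19b}. What Theorem~\ref{thm:martingale} adds is that they all come from one explicit matrix martingale, which does not depend on $\phi$.

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler, J.~E. McCarthy, Distinguished varieties, Acta Math. 194 (2005) 133--153.

\bibitem{BFT} H.~Bercovici, C.~Foias, A.~Tannenbaum, A spectral commutant lifting theorem, Trans. Amer. Math. Soc. 325 (1991) 741--763.

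\bibitem{Devinatz} A.~Devinatz, The factorization of operator valued functions, Ann. of Math. 73 (1961) 458--495.

\bibitem{Epstein} H.~Epstein, Remarks on two theorems of E.~Lieb, Comm. Math. Phys. 31 (1973) 317--325.

\bibitem{HV} J.~W. Helton, V.~Vinnikov, Linear matrix inequality representation of sets, Comm. Pure Appl. Math. 60 (2007) 654--674.

\bibitem{Hiai} F.~Hiai, Concavity of certain matrix trace and norm functions, Linear Algebra Appl. 439 (2013) 1568--1589.

\bibitem{HKT} F.~Hiai, R.~K\"onig, M.~Tomamichel, Generalized log-majorization and multivariate trace inequalities, Ann. Henri Poincar\'e 18 (2017) 2499--2521.

\bibitem{Hirschman} I.~I. Hirschman, A convexity theorem for certain groups of transformations, J. Analyse Math. 2 (1952) 209--218.

\bibitem{Huang18} D.~Huang, A generalized Lieb's theorem and its applications to spectrum estimates for a sum of random matrices, arXiv:1808.05550 (2018).

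\bibitem{Huang19a} D.~Huang, Improvement on a generalized Lieb's concavity theorem, arXiv:1905.02194 (2019).

\bibitem{Huang19b} D.~Huang, Generality of Lieb's concavity theorem, arXiv:1906.00002 (2019).

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M. Wilde, A.~Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann. Henri Poincar\'e 19 (2018) 2955--2978.

\bibitem{Kato} T.~Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{Lieb} E.~H. Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, Adv. Math. 11 (1973) 267--288.

\bibitem{LiebRuskai} E.~H. Lieb, M.~B. Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, J. Math. Phys. 14 (1973) 1938--1941.

\bibitem{SSV} R.~L. Schilling, R.~Song, Z.~Vondra\v{c}ek, Bernstein Functions: Theory and Applications, 2nd ed., De Gruyter, 2012.

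\bibitem{SBT} D.~Sutter, M.~Berta, M.~Tomamichel, Multivariate trace inequalities, Comm. Math. Phys. 352 (2017) 37--58.

\bibitem{Tropp} J.~A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015) 1--230.

\bibitem{WM} N.~Wiener, P.~Masani, The prediction theory of multivariate stochastic processes I, Acta Math. 98 (1957) 111--150.

\bibitem{Zhou} J.~Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854 (2026).

\end{thebibliography}

\end{document}
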